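# Stratification for Drinfeld doubles of all Frobenius kernels

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field of characteristic $p>0$ and let $G$ be an infinitesimal group scheme over $k$. Let $D=D(G)=\mathcal O(G)\#kG$ be its Drinfeld double, and put $|D|=\operatorname{Proj}H^*(D,k)$.

**Known results.** Negron and Pevtsova [NP] classified the thick ideals of $\operatorname{stmod}D$ for first Frobenius kernels of Borel subgroups in very good characteristic. The strongest result I know is due to Friedlander and Negron [FN2]. They treat $G=\mathbb G_{(r)}$, where $\mathbb G$ is smooth and admits a *quasi-logarithm*: an equivariant pointed map $\mathbb G\to\operatorname{Lie}\mathbb G$ whose differential is the identity. They prove the tensor product property when one factor is finite-dimensional, classify thick ideals, and compute the Balmer spectrum. For cocommutative Hopf algebras, the localizing ideals were classified by Benson, Iyengar, Krause and Pevtsova [BIKP].

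**New results.** We remove the quasi-logarithm hypothesis and treat all modules. Here $\operatorname{supp}$ is the support of Benson, Iyengar and Krause. On finite-dimensional modules it is the usual cohomological support.

**Theorem A.** *Let $G$ be an infinitesimal normal subgroup scheme of a smooth affine algebraic group $\mathbb G$ over $k$; for example, any Frobenius kernel $\mathbb G_{(r)}$. With no restriction on $\mathbb G$ or $p$, the following hold.*

1. *Support gives a bijection between localizing ideals of $\operatorname{StMod}D$ and subsets of $|D|$.*
2. *$\operatorname{supp}(X\otimes Y)=\operatorname{supp}X\cap\operatorname{supp}Y$ for arbitrary $D$-modules $X,Y$.*
3. *Support gives a bijection between thick ideals of $\operatorname{stmod}D$ and specialization closed subsets of $|D|$.*
4. *The Balmer spectrum of $\operatorname{stmod}D$ is isomorphic to $|D|$ as a locally ringed space.*

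This covers all reductive groups in all characteristics. Section 7 shows that already $\mathrm{PGL}_p$ is outside the scope of [FN2].

The method also applies without an ambient smooth group. A finite-dimensional Hopf algebra $A$ is of *finite type* if $H^*(A,k)$ is a finitely generated algebra and $H^*(A,M)$ is a finitely generated module over it for every finite-dimensional $M$.

**Theorem B.** *Let $G$ be an infinitesimal group scheme, of any height, with $D(G)$ of finite type. Conclusions 1–4 hold if $G$ is solvable, and also if $p>\dim\operatorname{Lie}G$.*

Negron [N, Theorem 7.1] states that $D(G)$ is of finite type for every finite group scheme, which makes that hypothesis automatic. I keep it explicit because I have not been able to verify the equivariant formality lemma used in his proof. Theorem A does not depend on [N]. The case of an arbitrary finite group scheme is not settled here.

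**Method.** A quasi-logarithm identifies $D$, as an algebra, with a group algebra. We replace this comparison by three steps.

- Stratification need only be checked on the copy of $\operatorname{Proj}H^*(G,k)$ inside $|D|$ (Proposition 4.2).
- It is therefore preserved by group extensions (Proposition 4.3).
- For semisimple groups, it follows from a resolution of the identity element by equivariant line bundles (Section 5).

## 2. Preliminaries

A *pair* $(H,G)$ consists of infinitesimal group schemes with $G$ acting on $H$ by automorphisms. Put
$$R=\mathcal O(H),\qquad A=A(H,G)=R\#kG .$$
Thus $D(G)=A(G,G)$, and $A$-modules are $G$-equivariant $R$-modules. We regard $G$-modules as $A$-modules through $A\to kG$. The letters $V,W$ denote finite-dimensional $G$-modules, and $\otimes$ means $\otimes_k$.

Every $A$-module has a finite filtration whose factors are direct sums of simple $G$-modules. The flip $V\otimes X\to X\otimes V$ is $A$-linear. Hence a localizing subcategory of $\operatorname{StMod}A$ that is stable under all $V\otimes-$ is a two-sided tensor ideal; we call it an *ideal*. Write $\langle X\rangle$ for the ideal generated by an object or family $X$. Write $M\perp X$ if $\underline{\operatorname{Hom}}^*(V\otimes M,X)=0$ for all $V$.

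Suppose $A$ is of finite type. Put $E=E_A=H^{\mathrm{ev}}(A,k)$ and $|A|=\operatorname{Proj}E$. A class $f\in E$ acts on $X$ by $f\otimes X$. For homogeneous classes put
$$c(f)=\operatorname{cone}\bigl(k[-\deg f]\to k\bigr),\qquad k/\!/(f_1,\dots,f_s)=c(f_1)\otimes\cdots\otimes c(f_s).$$
For a homogeneous ideal $I$, define $k/\!/I$ using any finite set of generators.

For $\mathfrak p\in|A|$, let $\mathcal T_\mathfrak p$ be the ideal of objects $X$ such that every $\underline{\operatorname{Hom}}^*(V,X)$ is $\mathfrak p$-local and $\mathfrak p$-torsion. We use the following standard facts; see [BIK1, BIK2], and [FN2] for the noncocommutative setting.

**(S1)** There is an exact functor $\Gamma_\mathfrak p\cong\Gamma_\mathfrak pk\otimes-$ with values in $\mathcal T_\mathfrak p$. It is the identity on $\mathcal T_\mathfrak p$ and zero on $\mathcal T_\mathfrak q$ for $\mathfrak q\ne\mathfrak p$. By definition $\operatorname{supp}X=\{\mathfrak p:\Gamma_\mathfrak pX\neq0\}$. The local-to-global principle says that $\langle X\rangle=\langle\Gamma_\mathfrak pX:\mathfrak p\in|A|\rangle$.

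**(S2)** The support of $k/\!/I$ is the zero set of $I$, and $\mathcal T_\mathfrak p\subseteq\langle k/\!/I\rangle$ if $I\subseteq\mathfrak p$. If $I$ is the irrelevant ideal, then $k/\!/I$ is stably zero. For a closed point $\mathfrak m$, the ideal $\mathcal T_\mathfrak m=\langle k/\!/\mathfrak m\rangle$ consists of all $\mathfrak m$-torsion objects, and $\Gamma_\mathfrak m$ is right adjoint to its inclusion.

**(S3)** For finite-dimensional $M$, the set $\operatorname{supp}M$ is the zero set of the annihilator of $\operatorname{Ext}^*_A(M,M)$. If it is finite, then $M\cong\bigoplus_\mathfrak m\Gamma_\mathfrak mM$. Ext groups between finite-dimensional modules with disjoint supports vanish in high degrees.

**(S4)** A Hopf subalgebra $B\subseteq A$ is of finite type, and $E_A\to E_B$ is finite. The support of $A\otimes_Bk$ is the image of $|B|$.

**(S5)** Let $M,U$ be finite-dimensional modules with $U\ne0$ and $M\in\langle U\rangle$. Then $M$ lies in the thick subcategory of $D^b(\operatorname{mod}A)$ generated by the modules $V\otimes U$. This follows from compactness, since that subcategory contains the free module $A\otimes U$.

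Call $\mathfrak p$ *minimal* if $\mathcal T_\mathfrak p$ contains no nonzero proper ideal. We use two deep theorems on group schemes.

- If $A$ is cocommutative, then it is of finite type [FS] and every point of $|A|$ is minimal [BIKP].
- For infinitesimal $G$, the ring $H^*(G,k)$ is finite over a subalgebra generated in degrees of the form $2p^i$ [FS, Theorem 1.5].

**In the rest of this section and in Sections 3–5, $k$ is algebraically closed.** Call $(H,G)$, or $A(H,G)$, *good* if $A$ is of finite type and every closed point of $|A|$ is minimal.

**Lemma 2.1.** *Suppose $H$ is isomorphic, as a pointed $G$-scheme, to a commutative group scheme on which $G$ acts by automorphisms. Then $(H,G)$ is good. In particular, $(H,1)$ and $(1,G)$ are always good.*

*Proof.* The augmented algebra $A$ and the functors $V\otimes-$ depend only on the pointed $G$-scheme $H$. Hence so do the $E$-modules $\underline{\operatorname{Hom}}^*(V,X)=\underline{\operatorname{Hom}}^*(k,V^*\otimes X)$, and so does goodness. If $H$ is commutative, then $A$ is cocommutative and therefore good. Finally, every $H$ is isomorphic as a pointed scheme to a product of groups $\alpha_{p^e}$. ∎

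## 3. Criteria for minimality

All Hopf algebras in this section have the form $A(H,G)$ and are of finite type. The first lemma is a form of the connectedness of the fibres of Balmer's comparison map (compare [Sa]).

**Lemma 3.1.** *Let $\mathfrak m$ be a closed point. Suppose $\mathcal T_\mathfrak m$ is generated by ideals $\mathcal L_1,\mathcal L_2$ with no nonzero maps between them in either direction, each generated by finite-dimensional modules. Then one of them is zero.*

*Proof.* We have $\mathcal T_\mathfrak m=\mathcal L_1\times\mathcal L_2$. Let $e$ be the natural idempotent projecting onto $\mathcal L_1$. Suppose there are nonzero finite-dimensional objects $M_i\in\mathcal L_i$.

Choose powers $f_1,\dots,f_s$ of generators of $\mathfrak m$ that annihilate $M_1$ and $M_2$. Let $\eta:k\to C=k/\!/(f_1,\dots,f_s)$ be the canonical map. Then $C\in\mathcal T_\mathfrak m$, and each $\eta\otimes M_i$ is a split monomorphism.

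For finite-dimensional $Y$, the module $h(Y)=\underline{\operatorname{Hom}}^*(k,Y)_\mathfrak m=H^*(A,Y)_\mathfrak m$ is finitely generated over $E_\mathfrak m$. We claim that there is a map $C'\to C$ under $k$, with $C'$ formed from powers of the $f_i$, that sends $h(C')$ into $h(k)\eta$.

To prove this, write $C=c(f_1)\otimes Y$ and choose such a map $Y'\to Y$ by induction on $s$. Choose $a$ so that $f_1^a$ kills the $f_1$-power torsion of $h(Y')$. Up to shifts there are exact sequences
$$h(Y')\to h\bigl(c(f_1^n)\otimes Y'\bigr)\to\ker\bigl(f_1^n\text{ on }h(Y')\bigr)\to0 .$$
The map $c(f_1^{a+1})\to c(f_1)$ induces $f_1^a=0$ on the right-hand terms. So $C'=c(f_1^{a+1})\otimes Y'$ works.

Let $\eta':k\to C'$ be the canonical map. By naturality, $e\eta$ is the image of $e\eta'$. Hence $e\eta=t\eta$ for some $t$ in the local ring $(E_\mathfrak m)_0$. Now $t(1-t)\eta=0$, so $e\eta$ is $\eta$ or $0$. By symmetry assume that $\eta$ factors through the $\mathcal L_1$-summand $C_1$ of $C$. Then $M_2$ is a summand of $C_1\otimes M_2\in\mathcal L_1\cap\mathcal L_2=0$, a contradiction. ∎

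Call a finite-dimensional module $M$ an *atom* if, for every $X$, either $M\perp X$ or $M\in\langle X\rangle$.

If a closed point $\mathfrak m$ is minimal, every finite-dimensional $M\in\mathcal T_\mathfrak m$ is an atom. Indeed, if $M\not\perp X$, then $\Gamma_\mathfrak mX\ne0$, so $M\in\langle\Gamma_\mathfrak mX\rangle\subseteq\langle X\rangle$.

**Lemma 3.2.** *If $\mathfrak m$ is closed and $\mathcal T_\mathfrak m$ is contained in an ideal generated by atoms, then $\mathfrak m$ is minimal.*

*Proof.* A stably nonzero atom $M$ generates a minimal nonzero ideal, since $M\not\perp X$ whenever $0\ne X\in\langle M\rangle$. It follows that two such atoms either generate the same ideal or are orthogonal in both directions.

Also $\Gamma_\mathfrak mM\in\langle M\rangle$, so either $\Gamma_\mathfrak mM=0$ or $M\in\mathcal T_\mathfrak m$. Applying $\Gamma_\mathfrak m$ to the hypothesis shows that $\mathcal T_\mathfrak m$ is generated by nonzero atoms. By Lemma 3.1 they all generate the same ideal. ∎

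**Lemma 3.3.** *Let $\pi:B\to A$ be a Hopf algebra map and $U\ne0$ a finite-dimensional $A$-module. Let $\mathfrak n\in|B|$ be closed, with contraction $\mathfrak m\subset E_A$. If $\mathfrak m$ is the irrelevant ideal, or is a minimal point lying in $\operatorname{supp}U$, then $\mathcal T_\mathfrak n\subseteq\langle\pi^*U\rangle$.*

*Proof.* The contraction of a closed point is closed or irrelevant. So in both cases $k/\!/\mathfrak m\in\langle U\rangle$. Apply (S5), and then the tensor functor $\pi^*$ on bounded derived categories. We find that $\langle\pi^*U\rangle$ contains $k/\!/I$ for an ideal $I\subseteq\mathfrak n$. Now use (S2). ∎

**Lemma 3.4.** *Let $B\subseteq A$ be a Hopf subalgebra, and put $\operatorname{ind}=A\otimes_B-$.*

*(a) The functor $\operatorname{ind}$ takes atoms to atoms.*

*Now let $\mathfrak m\in|A|$ be closed, with $\mathcal T_\mathfrak m\subseteq\langle\operatorname{ind}k\rangle$.*

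*(b) If $B$ is good, then $\mathfrak m$ is minimal.*

*(c) If $\operatorname{res}\operatorname{ind}Y\in\langle Y\rangle$ for every $B$-module $Y$, then only one point of $|B|$ lies over $\mathfrak m$.*

*Proof.* We use the projection formula $\operatorname{ind}(Y\otimes\operatorname{res}X)\cong\operatorname{ind}Y\otimes X$.

Let $M$ be an atom with $\operatorname{ind}M\not\perp X$. By adjunction $M\not\perp\operatorname{res}X$. Thus $M\in\langle\operatorname{res}X\rangle$, and so $\operatorname{ind}M\in\langle X\rangle$. This proves (a).

Put $C=k/\!/\mathfrak m$. By (S2)–(S4) we have $\operatorname{res}C=\bigoplus_iC_i$ with $0\neq C_i\in\mathcal T_{\mathfrak m_i}$, where the $\mathfrak m_i$ are the finitely many points over $\mathfrak m$. Each $\operatorname{ind}C_i$ is nonzero, by adjunction. Since $\operatorname{ind}\operatorname{res}C=\operatorname{ind}k\otimes C$ and $\Gamma_\mathfrak mk\in\langle\operatorname{ind}k\rangle$, we get
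$$\mathcal T_\mathfrak m=\langle\operatorname{ind}C_i:i\rangle .$$
In case (b) these generators are atoms, and Lemma 3.2 applies. In case (c) we have $\operatorname{res}\operatorname{ind}C_j\in\mathcal T_{\mathfrak m_j}$, so $\operatorname{ind}C_i\perp\operatorname{ind}C_j$ for $i\ne j$. Then Lemma 3.1 applies. ∎

## 4. Reduction to the zero section

Let $A=A(H,G)$ be of finite type. Consider the Hopf subalgebra
$$A_2=A(H\times H,G)=(R\otimes R)\#kG\ \subseteq\ A\otimes A,$$
where $G$ is embedded diagonally. Both algebras are of finite type, by the Künneth formula and (S4).

**Lemma 4.1.** *The map $|A_2|\to|A\otimes A|$ is injective on closed points.*

*Proof.* We check the hypotheses of Lemma 3.4(c) at a closed point $\mathfrak n$ of the image.

The module $\operatorname{ind}k$ is the $(G\times G)$-module $U=k(G\times G)\otimes_{kG}k$. The contraction of $\mathfrak n$ to the cohomology of $G\times G$ comes from the diagonal. It is therefore irrelevant or lies in $\operatorname{supp}U$. Lemma 3.3 gives $\mathcal T_\mathfrak n\subseteq\langle\operatorname{ind}k\rangle$.

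For an $A_2$-module $Y$, identify $\operatorname{ind}Y$ with $kG\otimes Y$ using the subgroup $G\times1$. The diagonal $G$ acts on the factor $kG$ by conjugation. An element $f\in R\otimes R$ acts by
$$f(u\otimes v)=\sum u_{(1)}\otimes\bigl(S(u_{(2)})\cdot f\bigr)v .$$
Since $G$ is infinitesimal, the coradical filtration of $kG$ satisfies $\Delta u\in u\otimes1+F_{n-1}\otimes kG$ for $u\in F_n$. So the $F_n\otimes Y$ are $A_2$-submodules. Their successive quotients are the tensor products of $Y$ with the $G$-modules $F_n/F_{n-1}$. Hence $\operatorname{res}\operatorname{ind}Y\in\langle Y\rangle$. ∎

The support of the $A$-module $R=A\otimes_{kG}k$ is the image of $|kG|\to|A|$. We call it the *zero section*.

**Proposition 4.2.** *If every closed point of the zero section is minimal, then $A$ is good.*

*Proof.* Let $\mathfrak m$ be a closed point, and let $y\subset E_{kG}$ be its contraction under inflation. If $y$ is irrelevant, Lemma 3.3 gives $\mathcal T_\mathfrak m\subseteq\langle kG\rangle=\langle A\otimes_Rk\rangle$. Then $\mathfrak m$ is minimal by Lemmas 2.1 and 3.4(b).

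Assume from now on that $y$ is a closed point. Let $M$ be a finite-dimensional module representing $k/\!/\mathfrak m$. A positive-degree class of $E_{kG}$ outside $y$ acts stably invertibly on $M$ and restricts to zero on $R$. So $M$ is free over $R$.

Let $M^t$ be the $k$-dual of $M$, with the contragredient action of $G$ and the transposed action of $R$. Define the $A_2$-module
$$P=\operatorname{Hom}_k(M,M),$$
with one copy of $R$ acting on the target and the other on the source. It is the restriction of the external product $M\boxtimes M^t$.

*Step 1: $\operatorname{supp}P$ has at most one point.*

The Hopf dual of $M$ generates the same ideal as $M$. The module $M^t$ is the twist of this dual by the automorphism $h\mapsto h^{-1}$ of the pointed $G$-scheme $H$. As in Lemma 2.1, such an automorphism permutes the ideals $\mathcal T_\mathfrak p$, and it fixes $E_{kG}$. So $\operatorname{supp}M^t$ is a single closed point $\mathfrak m'$ over $y$.

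Let $t\in k^\times$ act on cohomology of degree $2i$ by $t^i$. The points $\mathfrak m,\mathfrak m',y$ correspond to nonzero orbits $\ell,\ell',\ell_y$ of $k$-points in the affine spectra. By [FS, Theorem 1.5], some class of degree $2p^i$ is nonzero on $\ell_y$. Hence $k^\times$ acts freely on $\ell_y$. It follows that $\ell\to\ell_y$ and $\ell'\to\ell_y$ are bijective, so $\ell\times_{\ell_y}\ell'$ is a single orbit.

The $k$-points of $\operatorname{Spec}E_{A\otimes A}$ are the pairs of $k$-points of $\operatorname{Spec}E$. Take a nonzero $k$-point of the cone over $\operatorname{supp}P$. By (S3) and (S4), its image is a nonzero pair in $(\ell\cup\{0\})\times(\ell'\cup\{0\})$. Its two entries have the same image in $\operatorname{Spec}E_{kG}$, because the two composites $A_2\to A\to kG$ agree. So the pair lies in $\ell\times_{\ell_y}\ell'$. Lemma 4.1 now shows that the closed set $\operatorname{supp}P$ has at most one point.

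*Step 2: $P$ is built from the diagonal bimodule.*

Multiplication $R\otimes R\to R$ gives a Hopf algebra map $\mu:A_2\to A$. The adjunction between $-\otimes_RM$ and $\operatorname{Hom}_k(M,-)$ gives
$$\operatorname{Ext}^*_{A_2}(\mu^*R,P)\cong\operatorname{Ext}^*_A(M,M).$$
The right side is nonzero in arbitrarily high degrees. By (S3) and Step 1, $\operatorname{supp}P$ is a single closed point $\mathfrak n$, and $\mathfrak n\in\operatorname{supp}\mu^*R$.

The contraction of $\mathfrak n$ along $\mu$ contains the annihilator of $\operatorname{Ext}_A^*(R,R)$. It is therefore irrelevant or a closed point of the zero section. By hypothesis and Lemma 3.3, $P\in\langle\mu^*R\rangle$. By (S5),
$$P\in\operatorname{thick}\{V\otimes\mu^*R\}\subseteq D^b(\operatorname{mod}A_2).\tag{$*$}$$

*Step 3: $\mathfrak m$ is minimal.*

Let $0\ne X\in\mathcal T_\mathfrak m$. Apply $-\otimes_R^{\mathbf L}X$ to $(*)$, using the second copy of $R$. This sends $V\otimes\mu^*R$ to $V\otimes X$. Since $M^t$ is $R$-free, we obtain
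$$M\otimes Y\in\langle X\rangle,$$
where $Y=M^t\otimes_RX$ is regarded only as a $G$-module.

The $R$-module $R^t=kH$ is freely generated by an integral, and the integrals form a $G$-stable line. Since $M^t=\operatorname{Hom}_R(M,R^t)$, the module $Y$ is $\operatorname{Hom}_R(M,X)$ twisted by a character of $G$.

The adjoint functors $-\otimes M$ and $\operatorname{Hom}_R(M,-)$ between $G$-modules and $A$-modules are both exact. So they descend to stable categories and give $E_{kG}$-linear isomorphisms
$$\underline{\operatorname{Hom}}_G^*\bigl(V,\operatorname{Hom}_R(M,X)\bigr)\cong\underline{\operatorname{Hom}}^*_A(V\otimes M,X).$$
The right side is $y$-torsion. It is nonzero for some $V$, because $0\neq X\in\langle M\rangle$. Thus $Y$ is a nonzero object of $\mathcal T_y\subseteq\operatorname{StMod}kG$.

Let $W$ represent $k/\!/y$. By [BIKP] we have $W\in\langle Y\rangle$, so $M\otimes W\in\langle X\rangle$. By Lemma 3.3, $\Gamma_\mathfrak mk\in\langle W\rangle$. Therefore
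$$M=\Gamma_\mathfrak mk\otimes M\in\langle W\otimes M\rangle\subseteq\langle X\rangle .$$
Since $M$ generates $\mathcal T_\mathfrak m$, so does $X$. ∎

**Proposition 4.3.** *Let $A(H,G)$ be of finite type, and let $N\subseteq H$ be a $G$-stable normal subgroup. If $(N,G)$ and $(H/N,G)$ are good, then so is $(H,G)$.*

*Proof.* Consider the Hopf subalgebra $B=A(H/N,G)$ and the quotient $\pi:A\to A(N,G)$. A closed point $\mathfrak m$ of the zero section of $A$ contracts to a point of the zero section of $A(N,G)$. Lemma 3.3 gives
$$\mathcal T_\mathfrak m\subseteq\langle\pi^*\mathcal O(N)\rangle=\langle A\otimes_Bk\rangle .$$
So $\mathfrak m$ is minimal by Lemma 3.4(b). Now apply Proposition 4.2. ∎

## 5. Normal subgroups of smooth groups

In this section $H$ is an infinitesimal normal subgroup of a smooth affine group $\mathbb G$, and $G$ acts by conjugation through a homomorphism $G\to H$. Put
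$$Q=\mathcal O(\mathbb G),\qquad Z=\mathcal O(\mathbb G/H),\qquad \mathbf A=Q\#kG .$$
The group $G$ acts trivially on $Z$. So $Z$ is a smooth central Hopf subalgebra of $\mathbf A$, over which $\mathbf A$ is finite and flat, and $A=k\otimes_Z\mathbf A$. Let
$$\kappa=A\otimes^{\mathbf L}_{\mathbf A}k=R\otimes^{\mathbf L}_Qk .$$
The classes in the next lemma are the deformation classes of [FN1], where finite generation is proved for Frobenius kernels.

**Lemma 5.1.** *There are classes $\chi_1,\dots,\chi_n\in H^2(A,k)$, inflating to zero on $\mathbf A$, such that $\kappa$ is a shift of $k/\!/(\chi_1,\dots,\chi_n)$ in $D^b(\operatorname{mod}A)$. Moreover, $A$ is of finite type.*

*Proof.* The underlying complex of $\kappa$ is $k\otimes_Z^{\mathbf L}k$. We have $H^0\kappa=k$ and $H^{-1}\kappa=\mathfrak m_Z/\mathfrak m_Z^2$, where $\mathfrak m_Z$ is the augmentation ideal. The latter is a trivial $A$-module because $Z$ is central.

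Choose a basis $\zeta_1,\dots,\zeta_n$ of $(\mathfrak m_Z/\mathfrak m_Z^2)^*=\operatorname{Ext}^1_Z(k,k)$. Pushing out $\tau^{\ge-1}\kappa$ along $\zeta_i$ gives a map $\kappa\to\kappa_i$ and a triangle
$$k[1]\to\kappa_i\to k\xrightarrow{\ \chi_i\ }k[2].$$
The adjoint map $s_i:k\to\kappa_i$ in $D(\mathbf A)$ splits $\kappa_i\to k$. So $\chi_i$ inflates to zero.

After restriction to $Z$ we have $\kappa_i=k\oplus k[1]$ and $s_i=(1,\pm\zeta_i)$. Hence the components of $s_1\otimes\cdots\otimes s_n$ over $Z$ are, up to sign, the square-free monomials in the $\zeta_i$. These form a basis of the exterior algebra $\operatorname{Ext}_Z^*(k,k)$. So the adjoint map $\kappa\to\kappa_1\otimes\cdots\otimes\kappa_n$ is a quasi-isomorphism. This proves the first claim.

For finite-dimensional $M$ there is a spectral sequence
$$H^*\bigl(G,\operatorname{Ext}_Q^*(k,M)\bigr)\Rightarrow\operatorname{Ext}_{\mathbf A}^*(k,M)=\operatorname{Ext}_A^*(\kappa,M).$$
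Since $Q$ is regular, $\operatorname{Ext}_Q^*(k,M)$ is finite-dimensional. By [FS], the abutment is finite over $E_{kG}$.

Now remove the factors $c(\chi_i)$ one at a time. For $Y\in D^b(\operatorname{mod}A)$, the quotient $\operatorname{Ext}^*(Y,M)/\chi_i$ embeds, up to shift, in $\operatorname{Ext}^*(c(\chi_i)\otimes Y,M)$. By the graded Nakayama lemma, $H^*(A,M)$ is finite over $E_{kG}[\chi_1,\dots,\chi_n]$. ∎

The simply connected case of the next lemma appears in Fargues–Scholze [FaS, §VIII.5]. We derive it from the following theorem of Samokhin and van der Kallen [SvdK]: if $\mathbb G$ is semisimple and simply connected, in any characteristic, then $D^b(\operatorname{Coh}(\mathbb G/\mathbb B))$ has a full exceptional collection $(\mathcal X_v)$ whose members are the $\mathbb G$-equivariant complexes associated with objects $X_v\in D^b(\operatorname{rep}\mathbb B)$.

**Lemma 5.2.** *Let $\mathbb G$ be connected semisimple, acting on itself by conjugation. In the bounded derived category of equivariant coherent sheaves, the skyscraper $k$ at the identity lies in the thick subcategory generated by the objects $U\otimes L$, where $U\in\operatorname{rep}\mathbb G$ and $L$ is an equivariant line bundle.*

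*Proof.* First let $\mathbb G$ be simply connected. Start with the skyscraper $F$ at the base point of $\mathbb G/\mathbb B$. Successively replace $F$ by the cone of the evaluation map
$$\operatorname{RHom}(\mathcal X_v,F)\otimes\mathcal X_v\to F,$$
in the order dictated by the exceptional collection. These maps are $\mathbb B$-equivariant, and the last cone is zero by fullness.

Pull back along $\mathbb G\to\mathbb G/\mathbb B$, with $\mathbb B$ acting on $\mathbb G$ by conjugation. The pullback of $\mathcal X_v$ is $X_v\otimes Q$. So $\mathcal O(\mathbb B)$ lies in the thick subcategory $\mathcal D$ of $\mathbb B$-equivariant complexes generated by the $U\otimes Q$ with $U\in\operatorname{rep}\mathbb B$.

The group $\mathbb B$ has a chain of normal subgroups $\mathbb B=\mathbb B_0\supset\cdots\supset\mathbb B_m=1$ whose quotients are $\mathbb G_m$ with trivial action or $\mathbb G_a$ with action by a root. This gives equivariant exact sequences
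$$0\to k_{\lambda_j}\otimes\mathcal O(\mathbb B_j)\to\mathcal O(\mathbb B_j)\to\mathcal O(\mathbb B_{j+1})\to0 .$$
Hence $k\in\mathcal D$. Now apply $\mathrm R\operatorname{ind}_{\mathbb B}^{\mathbb G}$. By Kempf vanishing and the tensor identity, it sends $k$ to $k$ and $U\otimes Q$ to $\mathrm R\operatorname{ind}(U)\otimes Q$. This proves the lemma in this case, using only $L=Q$.

In general, let $\widetilde{\mathbb G}\to\mathbb G$ be the simply connected cover. Its kernel $\Pi$ is finite, central and diagonalizable. Translation by $\Pi$ decomposes $\mathcal O(\widetilde{\mathbb G})$ into equivariant line bundles $L_\lambda$ on $\mathbb G$. Push forward the result for $\widetilde{\mathbb G}$, and take $\Pi$-invariants for the equivariant structure. Both operations are exact. Together they fix $k$ and send $U\otimes\mathcal O(\widetilde{\mathbb G})$ to $\bigoplus_\lambda U^\Pi\otimes L_\lambda$. ∎

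**Proposition 5.3.** *For every smooth affine $\mathbb G$, the pair $(H,G)$ is good.*

*Proof.* We may assume that $\mathbb G$ is connected. Suppose first that it is semisimple. Let $\mathfrak m$ be the point of the zero section corresponding to a closed point $y\in|kG|$, and let $W$ represent $k/\!/y$.

The inclusion $kG\to A$ factors through $\mathbf A$, so every $\chi_i$ lies in $\mathfrak m$. For an equivariant line bundle $L$, put $\bar L=R\otimes_QL$. By (S2) and Lemmas 5.1 and 5.2,
$$\mathcal T_\mathfrak m\subseteq\langle\kappa\rangle\subseteq\langle\bar L:L\rangle .$$
Also $\mathcal T_\mathfrak m\subseteq\langle W\rangle$ by Lemma 3.3. Since $\Gamma_\mathfrak mk$ is tensor idempotent,
$$\mathcal T_\mathfrak m\subseteq\langle W\otimes\bar L:L\rangle .$$

The module $W$ is an atom over $kG$. So $W\otimes R\cong A\otimes_{kG}W$ is an atom by Lemma 3.4(a). The functor $\bar L\otimes_R-$ is an autoequivalence commuting with every $V\otimes-$, so $W\otimes\bar L$ is an atom as well. By Lemma 3.2, $\mathfrak m$ is minimal. By Proposition 4.2, $(H,G)$ is good.

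In general, intersect $H$ with the derived series of the radical of $\mathbb G$. This gives a chain of $G$-stable normal subgroups of $H$. The top factor is normal in the semisimple quotient of $\mathbb G$, and the other factors are commutative. Every factor is good, by the first case and Lemma 2.1. The algebras attached to the quotients of $H$ are of finite type by (S4). Now apply Proposition 4.3 repeatedly. ∎

## 6. Proofs of the theorems

The field $k$ is again arbitrary. The next lemma adapts the generic point technique of [BIKP].

**Lemma 6.1.** *Let $A=A(H,G)$ be of finite type. If $A_K$ is good for every algebraically closed extension $K$ of $k$, then every point of $|A|$ is minimal.*

*Proof.* Fix $\mathfrak p\in|A|$. Let $K$ be an algebraic closure of its residue field, and let $\mathfrak m\in|A_K|$ be the tautological closed point over $\mathfrak p$.

Choose $a_0,\dots,a_d\in E$ of equal positive degree, with $a_0\notin\mathfrak p$, such that the $u_i=a_i/a_0$ give a transcendence basis of the residue field. Let $\lambda_i\in K$ be the image of $u_i$, and put $b_i=a_i-\lambda_ia_0\in\mathfrak m$. The graded field $F=k(u_1,\dots,u_d)[a_0^{\pm1}]$ is a subring of $E_\mathfrak p$. The sequence $b=(b_1,\dots,b_d)$ is regular in $K\otimes F$, with quotient $F'=K[a_0^{\pm1}]$.

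Form $C=K/\!/\mathfrak m$ using generators that include $b$. Its restriction $C{\downarrow}$ to $A$ lies in $\mathcal T_\mathfrak p$.

*Claim: $C{\downarrow}\not\perp Y$ for every nonzero $Y\in\mathcal T_\mathfrak p$.*

We may replace $Y$ by the nonzero object $k/\!/\mathfrak p\otimes Y$, which lies in the thick subcategory generated by $Y$. Then some $T=\underline{\operatorname{Hom}}^*(V,Y)$ is nonzero and is killed by a power $\mathfrak p^n$. Put $Y^K=\operatorname{Hom}_k(K,Y)$. We have
$$\underline{\operatorname{Hom}}^*_{A_K}(V_K,Y^K)=\operatorname{Hom}_k(K,T)=\operatorname{Hom}_F(K\otimes F,T).$$
Since $b$ is regular and $\operatorname{Hom}_F(-,T)$ is exact, it follows that
$$T':=\underline{\operatorname{Hom}}^*_{A_K}(K/\!/b\otimes_KV_K,\,Y^K)\cong\operatorname{Hom}_F(F',T).$$

This is a module over the graded artinian ring $\Lambda=F'\otimes_F(E_\mathfrak p/\mathfrak p^nE_\mathfrak p)$. Its submodule killed by $\mathfrak m$ is $\operatorname{Hom}_{E_\mathfrak p}(\Lambda/\mathfrak m\Lambda,T)$. That submodule is nonzero, because $\Lambda/\mathfrak m\Lambda$ is a nonzero vector space over the graded residue field of $\mathfrak p$ and $T$ has nonzero socle.

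So $T'_\mathfrak m$ is nonzero and $\mathfrak m$-torsion. By the long exact sequences, both properties persist when we tensor the source with $c(f)$ for the remaining generators $f$ of $\mathfrak m$. Hence
$$\underline{\operatorname{Hom}}_A^*(C{\downarrow}\otimes V,Y)=\underline{\operatorname{Hom}}^*_{A_K}(C\otimes_KV_K,Y^K)\ne0,$$
which proves the claim.

By Bousfield localization, the claim gives $\langle C{\downarrow}\rangle=\mathcal T_\mathfrak p$. Let $0\ne X\in\mathcal T_\mathfrak p$. Then $X=\Gamma_\mathfrak pk\otimes X\in\langle C{\downarrow}\otimes X\rangle$. So $C\otimes_KX_K$ is a nonzero object of $\mathcal T_\mathfrak m$. Minimality of $\mathfrak m$ gives $C\in\langle X_K\rangle$. Restricting scalars gives $C{\downarrow}\in\langle X\rangle$, so $\langle X\rangle=\mathcal T_\mathfrak p$. ∎

**Minimality of all points implies conclusions 1–4.** By (S1), every ideal is generated by the $\mathcal T_\mathfrak p$ with $\mathfrak p$ in its support. Each $\mathcal T_\mathfrak p$ is nonzero, since $\operatorname{supp}k=|D|$. This proves 1.

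The inclusion $\subseteq$ in 2 holds because the kernel of $\Gamma_\mathfrak p$ is an ideal. Conversely, suppose $\mathfrak p$ lies in both supports. Then $\Gamma_\mathfrak pk\in\langle X\rangle$, so $0\ne\Gamma_\mathfrak pY\in\langle X\otimes Y\rangle$. Hence $\mathfrak p\in\operatorname{supp}(X\otimes Y)$.

A thick ideal consists exactly of the compact objects in the localizing ideal it generates, and every closed set is the support of some $k/\!/I$. So 3 follows from 1. Finally, 4 follows from 2 and 3 by [B1, Theorem 5.2] and [B2, Proposition 6.11], exactly as in [FN2].

**Proof of Theorem A.** The hypothesis is preserved by field extension, and finite type descends from $\bar k$ to $k$. Apply Proposition 5.3 with $H=G$, and then Lemma 6.1. ∎

**Proof of Theorem B.** By Lemma 6.1 it suffices to prove that $(G,G)$ is good when $k$ is algebraically closed. By Proposition 4.3 and (S4), it suffices to find a chain of normal subgroups of $G$ whose factors satisfy the hypothesis of Lemma 2.1. If $G$ is solvable, take the derived series.

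Suppose $p>\dim\operatorname{Lie}G$. Take a maximal chain of normal subgroups, and let $N$ be a noncommutative factor. Its Frobenius kernel is $G$-stable, so $N$ has height one. Thus $\mathfrak n=\operatorname{Lie}N$ has no nonzero proper $G$-stable restricted ideal. Taking $p$-envelopes shows that it has no nonzero $G$-stable abelian ideal.

We also have $\dim\mathfrak n<p$. Indeed, for infinitesimal $H$, the number $\dim\operatorname{Lie}H$ is the Krull dimension of $H^*(\mathcal O(H),k)$. By (S4), it does not increase on passing to quotients.

Let $\Lambda\subseteq\operatorname{End}(\mathfrak n)$ be the unital algebra generated by $\operatorname{ad}\mathfrak n$. Since $\dim\mathfrak n<p$, Newton's identities show that its radical is the kernel of the trace form. So the radical is $G$-stable, and hence so is the socle $\mathfrak s$ of the $\Lambda$-module $\mathfrak n$. The centre of $\mathfrak s$ is a $G$-stable abelian ideal, so it is zero. Therefore $\mathfrak s$ is a direct sum of nonabelian minimal ideals.

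By Block's theorem [Bl], each of these ideals is a simple Lie algebra tensored with a truncated polynomial ring of dimension $p^m$. The dimension bound forces $m=0$ and $p\ge5$. For $p\ge5$, every simple Lie algebra is of classical, Cartan or Melikyan type [PS], and the last two types have dimension at least $p$. A classical simple Lie algebra of dimension less than $p$ has nondegenerate Killing form [Se].

So the Killing form of $\mathfrak n$ is nondegenerate on $\mathfrak s$. The ideal $\mathfrak s^\perp$ meets the socle trivially and is therefore zero. Hence $\mathfrak n=\mathfrak s$.

The trace form now gives a $G$-equivariant projection $\operatorname{pr}:\operatorname{End}(\mathfrak n)\to\operatorname{ad}\mathfrak n\cong\mathfrak n$. The map $g\mapsto\operatorname{pr}(\operatorname{Ad}g-1)$ from $N$ to $\mathfrak n$ is equivariant, and its differential is the identity. It induces a surjection
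$$\operatorname{Sym}(\mathfrak n^*)/(x^p:x\in\mathfrak n^*)\to\mathcal O(N)$$
between algebras of dimension $p^{\dim\mathfrak n}$. So $N$ is isomorphic, as a pointed $G$-scheme, to the Frobenius kernel of the vector group $\mathfrak n$. ∎

## 7. An example with no quasi-logarithm

Let $k=\bar k$, $\mathbb G=\mathrm{PGL}_p$ and $H=G=\mathbb G_{(1)}$. Let $y\in|kG|$ be the point given by a regular nilpotent element $e$, and let $W$ represent $k/\!/y$. The $G$-module $U=\mathfrak{gl}_p^*$ is free over $k[e]/(e^p)$, so $y\notin\operatorname{supp}U$.

Let $L$ be the restriction of $\mathcal O(1)$ to $\mathbb G\subset\mathbb P(\mathfrak{gl}_p)$. Then $\bar L$ is the part of degree $1$ modulo $p$ in $k[x_{ij}]/(x_{ij}^p-\delta_{ij})$. As a $G$-module it is filtered by truncated symmetric powers $T^d(U)$ with $d\equiv1\pmod p$. By Euler's identity, $T^d(U)$ is a summand of $U\otimes T^{d-1}(U)$. Hence $W\otimes\bar L$ is projective over $kG$, which means that $R\perp W\otimes\bar L$.

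On the other hand, $W\otimes\bar L$ is stably nonzero, being the image of $W\otimes R$ under an autoequivalence. Thus $\bar L\notin\langle R\rangle$.

Since $\operatorname{Ext}_A^*(\bar L,\bar L)=\operatorname{Ext}^*_{\mathbf A}(L,\bar L)$, the classes $\chi_i$ annihilate $\bar L$. So $\bar L\in\langle\kappa\rangle$. A quasi-logarithm would represent $\kappa$ by a Koszul complex with terms $\bigwedge^i(\operatorname{Lie}\mathbb G)^*\otimes R$, giving $\bar L\in\langle R\rangle$. Therefore $\mathrm{PGL}_p$ has no quasi-logarithm, while Theorem A applies to all of its Frobenius kernels.

## References

[B1] P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. Reine Angew. Math. 588 (2005).

[B2] P. Balmer, *Spectra, spectra, spectra*, Algebr. Geom. Topol. 10 (2010).

[BIK1] D. Benson, S. Iyengar, H. Krause, *Local cohomology and support for triangulated categories*, Ann. Sci. Éc. Norm. Supér. 41 (2008).

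[BIK2] D. Benson, S. Iyengar, H. Krause, *Stratifying triangulated categories*, J. Topol. 4 (2011).

[BIKP] D. Benson, S. Iyengar, H. Krause, J. Pevtsova, *Stratification for module categories of finite group schemes*, J. Amer. Math. Soc. 31 (2018).

[Bl] R. Block, *Determination of the differentiably simple rings with a minimal ideal*, Ann. of Math. 90 (1969).

[FaS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.

[FN1] E. Friedlander, C. Negron, *Cohomology for Drinfeld doubles of some infinitesimal group schemes*, Algebra Number Theory 12 (2018).

[FN2] E. Friedlander, C. Negron, *Support theory for Drinfeld doubles of some infinitesimal group schemes*, arXiv:2107.13102.

[FS] E. Friedlander, A. Suslin, *Cohomology of finite group schemes over a field*, Invent. Math. 127 (1997).

[N] C. Negron, *Finite generation of cohomology for Drinfeld doubles of finite group schemes*, arXiv:2005.14106.

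[NP] C. Negron, J. Pevtsova, *Hypersurface support and prime ideal spectra for stable categories*, arXiv:2101.00141.

[PS] A. Premet, H. Strade, *Simple Lie algebras of small characteristic VI. Completion of the classification*, J. Algebra 320 (2008).

[Sa] B. Sanders, *The tensor triangular geometry of fully faithful functors*, preprint.

[Se] G. Seligman, *Modular Lie Algebras*, Springer, 1967.

[SvdK] A. Samokhin, W. van der Kallen, *Highest weight category structures on rep(B) and full exceptional collections on generalized flag varieties over ℤ*, arXiv:2407.13653.
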